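\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\CPI}{C_{\mathsf{PI}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\T}{\mathsf{T}}
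\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deq}{\coloneqq}
\newcommand{\hth}{\widehat\theta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sampling from Gibbs Measures under General Constraints:\\ Stability of the Mode and Sharp Sample Size Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sampling from a Gibbs distribution proportional to $e^{n\ell}$ on a subset of $\R^d$ cut out by an arbitrary family of smooth inequalities. The mode may lie on the boundary, and neither $-\ell$ nor the set need be convex. We prove that if every Lagrangian is strongly convex near its stationary points, then the distribution satisfies a local Poincar\'e inequality with constant $O(1/n)$ as soon as $n\gg d$, however many constraints are active. This yields a polynomial-time sampler. The hypothesis is a quantitative form of Kojima's strong stability of the mode, and we show that strong stability is also necessary for the inequality to survive small perturbations of the problem. Without it, sampling can be much harder than point estimation. On polytopes, the worst-case Poincar\'e constant is inflated by a factor whose logarithm has order $d^2/n$, and sampling is NP-hard for $d\ll n\le d^{2-\eps}$. With one curved constraint, the factor can be exponential in $d$ at every sample size. Our main tool is a Steiner point selection inserted into Reilly's formula. We apply the results to well-specified models under non-convex restrictions and to the positive semidefinite cone.
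\end{abstract}

\section{Introduction}

The object of this paper is the distribution
\begin{equation}\label{eq:mu}
\mu(d\theta)\propto\pi(\theta)\,e^{n\ell(\theta)}\,\one_\Theta(\theta)\,d\theta\,,\qquad
\Theta\deq\{\theta\in\R^d: c_j(\theta)\le0\text{ for all }j\in J\}\,,
\end{equation}
where $\ell$ and the $c_j$ are smooth and the index set $J$ is arbitrary. We write $f\deq-\ell$ and call the minimizer $\hth$ of $f$ over $\Theta$ the mode. In Bayesian inference, $\pi$ is a prior, $\ell$ is the average log-likelihood of $n$ observations, and $\Theta$ records what is known about the parameter.

Asymptotic approximations to $\mu$ typically require $n\gg d^2$. Nickl and Wang~\cite{NW} showed that sampling can become tractable much earlier when the mode is interior, because $\mu$ is then strongly log-concave near $\hth$. Wang, Chen and Chewi~\cite{WCC} took up boundary modes. For the orthant, with $d_0$ positive and $d_1$ vanishing coordinates at the mode, they proved a local Poincar\'e inequality with constant $O(1/n)$ when $n\gg d_0d_1$. They conjectured that $n\gg d_0+d_1$ suffices, and left other constraint sets open.

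Behind this line of work is the hope that, once $n\gg d$, quantifying uncertainty is not much harder than locating the mode. We ask for which constraints this is true.

\paragraph{General constraints.}
A covariance matrix must be positive semidefinite, and a structural model may impose many nonlinear inequalities at once. Near the mode, such a set need not look like an orthant in any coordinates. More than $d$ constraints can be active, their gradients can be dependent, and the Lagrange multipliers can be non-unique or zero. Zero multipliers are in fact the rule in a well-specified model, where the expected score vanishes at the truth. In these situations there is no product measure with which to compare $\mu$.

\paragraph{Poincar\'e inequalities via Lagrangians.}
We work instead with the whole family of Lagrangians $\cL_\lambda\deq f+\sum_j\lambda_jc_j$, $\lambda\ge0$. Suppose that each of them is strongly convex near its stationary points. Convex duality then gives, for each point and each direction, a parabola along which \emph{all} of them are strongly convex. Replacing straight lines by these parabolas in the Bakry--\'Emery argument gains a curvature of order $n$, at the cost of a divergence term. We show that a suitable choice of parabolas keeps this cost of order $d$.

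\paragraph{Our contributions.}
We prove a Poincar\'e inequality for general constraints at $n\gg d$, show that its hypothesis is necessary for a robust inequality, and find the thresholds when the hypothesis fails. The outcome is governed by two classical notions. A mode is \emph{strongly stable}~\cite{Koj} if it persists as a locally unique stationary point when both the objective and the constraints are perturbed. It is \emph{tilt-stable}~\cite{PR} if it persists as a unique local minimizer, with Lipschitz dependence, when a linear term is added to the objective.

\begin{center}
\begin{tabular}{lll}
\toprule
Mode & Constraint set & Worst-case threshold for $\CPI=O(1/n)$\\
\midrule
strongly stable & any smooth constraints & $n\asymp d$\\
tilt-stable & polytope & $n\asymp d^2$\\
tilt-stable & convex & no sample size suffices\\
\bottomrule
\end{tabular}
\end{center}

Our results have three limitations. As in~\cite{NW,WCC}, they are local, and the sampler must be given a ball of constant radius around the mode. Our sufficient condition for this ball to carry most of the mass loses a logarithm. Finally, we do not optimize the polynomial running time.

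\subsection{Related works}

\paragraph{Asymptotic approximations.}
Bernstein--von Mises theorems at the boundary are proved in~\cite{BG} and, for log-concave posteriors on a wide class of convex sets, in~\cite{Bru}. For a smooth boundary,~\cite{Kat} obtains a Laplace-type approximation when $n\gg d^2$.

\paragraph{Non-asymptotic sampling guarantees.}
The closest work is~\cite{WCC}, whose proof uses tensorization and bounded perturbation. Recent algorithms handle log-concave composite targets~\cite{LC}, and uniform distributions on non-convex bodies that are \emph{assumed} to satisfy a Poincar\'e inequality~\cite{VW}. Free-energy barriers for unimodal posteriors were exhibited in~\cite{BMNW} for chains started far from the mode. The barriers we construct lie inside the region where the posterior concentrates.

\paragraph{Functional inequalities.}
Low-temperature inequalities without inequality constraints are studied in~\cite{CS,Cap}. Modifying Bochner's formula by a weight or a change of metric, so as to trade boundary terms against interior ones, is a known device~\cite{Wang,KM16,BJ}. Those modifications are quadratic forms in the gradient of the test function. Ours is homogeneous of degree two but need not be a quadratic form; see Remark~\ref{rem:chart}.

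\paragraph{Stability in optimization.}
Second-order descriptions of strong stability are due to Kojima~\cite{Koj}; see also~\cite{KK}, and~\cite{Sun} for semidefinite programs. We borrow several ideas from this literature. A correction shared by the objective and the constraints is the idea behind invexity~\cite{Han}. Convexifying a Lagrangian by rewriting the problem is classical~\cite{Roc}. The link between tilts and uniform quadratic growth is from~\cite{DL}, and derivative bounds that grow with the gradient appear in~\cite{ZHSJ}.

\subsection{Notation}

We write $\norm\cdot$ for the Euclidean norm of a vector and the operator norm of a matrix or tensor, and $\norm\cdot_\HS$ for the Hilbert--Schmidt norm. Balls $B(\theta,r)$ are closed, $d_H$ is the Hausdorff distance, and $\mu|_B$ is $\mu$ conditioned on $B$. The vector $\gamma$ is standard Gaussian in $\R^d$. Multipliers $\lambda\ge0$ have finitely many non-zero entries. We write $n\gg a$ if $n\ge Ca$ for a large enough universal constant $C$.

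\subsection{Main results}

For now, let the prior be flat. The first result is stated formally in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\begin{inftheorem}
Suppose that on a ball $B$ of radius at most $1/(2M)$, every Lagrangian $\cL$ satisfies
\[
\nabla^2\cL\succeq(\alpha-M\norm{\nabla\cL})\,I\,,\qquad
\norm{\nabla^2\cL}\vee M^{-1}\norm{\nabla^3\cL}\le L+M\norm{\nabla\cL}\,.
\]
If $n\gg L^2M^2d/\alpha^3$, then $\CPI(\mu|_B)\le2/(\alpha n)$.
\end{inftheorem}

The number of constraints plays no role, and neither linear independence nor strict complementarity is required. Next, the hypothesis is the right one (Theorem~\ref{thm:char}).

\begin{inftheorem}
Consider finitely many constraints satisfying the Mangasarian--Fromovitz condition. Let $\alpha_\star$ be the smallest eigenvalue in the strong second-order condition, minimized over all multipliers. Then the low-temperature limit of $n\,\CPI$, taken uniformly over small perturbations of the objective and the constraints, equals $1/\alpha_\star$ if $\alpha_\star>0$ and is infinite otherwise.
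\end{inftheorem}

Finally, a mode that is easy to compute does not make sampling easy (Theorems~\ref{thm:convex} to~\ref{thm:curved}).

\begin{inftheorem}
For tilt-stable modes on polytopes and $d\ll n\ll d^2$, the worst-case value of $\log(n\,\CPI)$ is of order $d^2/n$. The orthant cut by one additional half-space attains this bound. Sampling on polytopes is NP-hard when $d\ll n\le d^{2-\eps}$. With one convex quadratic constraint, $n\,\CPI$ can be exponential in $d$ for all $n$. In all of these examples, $\ell$ is quadratic and the mode is known, tilt-stable, and the only stationary point.
\end{inftheorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects tools. Section~\ref{sec:main} proves the Poincar\'e inequality and states its algorithmic consequence. Section~\ref{sec:char} gives the characterization, Section~\ref{sec:lower} the remaining thresholds, and Section~\ref{sec:bayes} the applications. Two proofs are deferred to the appendices.

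\section{Preliminaries}\label{sec:prelim}

The Poincar\'e constant $\CPI(\nu)$ is the least $C$ such that $\Var_\nu(g)\le C\E_\nu\norm{\nabla g}^2$ for all smooth $g$. Its inverse is the spectral gap of the reflected Langevin diffusion. We use two standard facts~\cite{BGL,Wang}. An $a$-strongly log-concave measure on a convex set has $\CPI\le1/a$ (Bakry--\'Emery). Multiplying a density by $e^\phi$ multiplies $\CPI$ by at most $e^{\sup\phi-\inf\phi}$ (Holley--Stroock).

The next lemma is Reilly's formula~\cite{KM17} (see also~\cite[Section 2]{BJ}), applied to the first non-constant Neumann eigenfunction of $\Delta-\ip{\nabla V}{\nabla}$. This eigenfunction is $C^3$ up to the boundary by the Schauder estimates.

\begin{lemma}[Reilly's formula]\label{lem:reilly}
Let $B$ be a ball of radius $R$, let $V\in C^3(B)$, and let $\nu\propto e^{-V}\one_B$. There is a non-constant $u\in C^3(B)$ such that $w\deq\nabla u$ satisfies
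\[
\frac1{\CPI(\nu)}\int_B\norm w^2e^{-V}
=\int_B\bigl(\norm{\nabla w}_\HS^2+\nabla^2V[w,w]\bigr)e^{-V}+\frac1R\int_{\partial B}\norm w^2e^{-V}\,.
\]
\end{lemma}

The Steiner point is the classical Lipschitz selection from convex sets~\cite[Chapter 9]{AF}. Its Lipschitz constant grows like $\sqrt d$, which would lead to a bound of order $d^{3/2}$ on a divergence. The direct estimate below avoids this loss.

\begin{lemma}[Divergence of the Steiner point]\label{lem:steiner}
Let $K(\theta)$, $\theta\in B$, be non-empty compact convex subsets of $\R^d$ that are Lipschitz in $\theta$ for $d_H$. Set
\[
N(\theta,z)\deq\limsup_{t\to0}\frac{d_H(K(\theta+tz),K(\theta))}{|t|}\,.
\]
There is a Lipschitz vector field $X$ with $X(\theta)\in K(\theta)$ and $|\dv X(\theta)|\le\E[\norm\gamma\,N(\theta,\gamma)]$ almost everywhere.
\end{lemma}

\begin{proof}
Let $h(\theta,z)\deq\max_{\xi\in K(\theta)}\ip z\xi$ and $X(\theta)\deq\E[\gamma\,h(\theta,\gamma)]$. Gaussian integration by parts gives $X(\theta)=\E\nabla_zh(\theta,\gamma)$, which is an average of points of $K(\theta)$. Since
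\[
|h(\theta,z)-h(\theta',z)|\le\norm z\,d_H(K(\theta),K(\theta'))\,,
\]
the field $X$ is Lipschitz. By the theorems of Rademacher and Fubini, for almost every $\theta$ the function $h(\cdot,\gamma)$ is almost surely differentiable at $\theta$. Dominated convergence then gives $\dv X(\theta)=\E\ip\gamma{\nabla_\theta h(\theta,\gamma)}$. The inner product is the derivative of $h(\cdot,\gamma)$ in the direction $\gamma$, so its absolute value is at most $\norm\gamma\,N(\theta,\gamma)$.
\end{proof}

We also use the minimax theorem~\cite{Sion} in the following form. If a function is affine in each of two finite-dimensional variables, one ranging over a compact convex set and the other over a convex set, then the maximum over the first commutes with the infimum over the second.

\section{Sampling near a stable mode}\label{sec:main}

In this section we write
\[
\mu\propto e^{-nf-U}\one_\Theta\,.
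\]
The term $U$ collects everything that we treat as a perturbation. For~\eqref{eq:mu} it equals $-\log\pi$, and in Section~\ref{sec:bayes} it will also contain the fluctuations of the likelihood.

\subsection{Assumptions}

Fix a ball $B\deq B(\theta_0,R)$. Its center need not be the exact mode. It costs nothing to replace the Lagrangians by a general convex family of functions.

\begin{assumption}[Stable family]\label{ass:stable}
The set $\cF\subseteq C^3(B)$ is non-empty and convex. There are constants $0<\alpha\le L$ and $0<M\le1/(2R)$ such that for every $\cL\in\cF$, at every point of $B$,
\begin{align}
\nabla^2\cL&\succeq(\alpha-M\norm{\nabla\cL})\,I\,,\label{eq:A1}\\
\norm{\nabla^2\cL}\vee M^{-1}\norm{\nabla^3\cL}&\le L+M\norm{\nabla\cL}\,.\label{eq:A2}
\end{align}
We write $\kappa\deq L/\alpha$ and $F\deq\sup_{\cL\in\cF}\cL$.
\end{assumption}

If $\cF=\{\cL_\lambda:\lambda\ge0\}$, then $F=f$ on $\Theta$ and $F=\infty$ elsewhere. In this case we say that \emph{the Lagrangians are stable}. We are free to choose the functions $c_j$, provided that they describe $\Theta$ inside $B$. This matters, since a flat wall written as a curved inequality contributes convexity to the Lagrangians. The general form also covers non-smooth potentials such as $f+\max_jc_j$.

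\subsection{A common correction for all Lagrangians}

The following structural result takes the place of the likelihood decomposition in~\cite{WCC}. The left side of (i) is the second derivative of $\cL$ along the parabola $t\mapsto\theta+tw+\frac{t^2}2X$.

\begin{theorem}[Common correction]\label{thm:correction}
Adopt Assumption~\ref{ass:stable} and let $\eps\in(0,1)$. For every $C^1$ vector field $w$ on $B$, there is a Lipschitz vector field $X$ on $B$ such that
\begin{enumerate}
\item[(i)] $\nabla^2\cL[w,w]+\ip{\nabla\cL}X\ge(1-\eps)\,\alpha\,\norm w^2$ for every $\cL\in\cF$;
\item[(ii)] $\norm X\le2M\norm w^2$;
\item[(iii)] $\dv X\le\norm{\nabla w}_\HS^2+1400\,\kappa^2M^2\eps^{-2}\,d\,\norm w^2$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\theta\in B$ and a unit vector $v$, define
\begin{align*}
q_\cL(\theta,v,\xi)&\deq\nabla^2\cL(\theta)[v,v]+\ip{\nabla\cL(\theta)}\xi\,,\\
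S(\theta,v)&\deq\{\xi:\norm\xi\le2M\,,\ q_\cL(\theta,v,\xi)\ge(1-\eps)\,\alpha\text{ for all }\cL\in\cF\}\,.
\end{align*}
The set $S(\theta,v)$ is compact and convex. We show that it is non-empty and Lipschitz in $(\theta,v)$, and then select a point from it.

\paragraph{Existence.}
By~\eqref{eq:A1}, each $\cL\in\cF$ satisfies
\begin{equation}\label{eq:slack}
\max_{\norm\zeta\le2M}q_\cL(\theta,v,\zeta)=\nabla^2\cL(\theta)[v,v]+2M\norm{\nabla\cL(\theta)}\ge\alpha+M\norm{\nabla\cL(\theta)}\,.
\end{equation}
The function $q_\cL(\theta,v,\zeta)$ is affine in $\zeta$ and in the pair $(\nabla\cL(\theta),\nabla^2\cL(\theta))$, which ranges over a convex set. By the minimax theorem, a single $\zeta$ achieves $q_\cL\ge\alpha$ for all $\cL$. Hence $S(\theta,v)\ne\varnothing$.

\paragraph{Lipschitz dependence.}
Let $\Delta\deq M\norm{\theta-\theta'}+\norm{v-v'}$. We claim that
\begin{equation}\label{eq:lip}
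d_H\bigl(S(\theta,v),S(\theta',v')\bigr)\le A\Delta\,,\qquad A\deq36\,\kappa M/\eps\,.
\end{equation}
Set $s\deq9\kappa\Delta/\eps$, so that $A\Delta=4Ms$. If $s\ge1$ the claim is trivial, so assume $s<1$.

Fix $\xi\in S(\theta,v)$ and $\cL\in\cF$, and let $\omega\deq L+M\norm{\nabla\cL}$. By~\eqref{eq:A2}, $\log\omega$ is $M$-Lipschitz. Since $B$ has diameter at most $1/M$, we have $\omega\le e\,\omega(\theta')$ throughout $B$. Using~\eqref{eq:A2} again, together with $\norm\xi\le2M$,
\[
|q_\cL(\theta',v',\xi)-q_\cL(\theta,v,\xi)|
\le\omega(\theta')\,\bigl(2\norm{v-v'}+3eM\norm{\theta-\theta'}\bigr)\le9\,\omega(\theta')\,\Delta\,.
\]
Combining this with~\eqref{eq:slack} at $(\theta',v')$ gives
\begin{align*}
\max_{\norm\zeta\le2M}q_\cL\bigl(\theta',v',(1-s)\xi+s\zeta\bigr)
&\ge(1-s)(1-\eps)\,\alpha-9\,\omega(\theta')\,\Delta+s\,\bigl(\alpha+M\norm{\nabla\cL(\theta')}\bigr)\\
&=(1-\eps)\,\alpha+s\,\bigl(\eps\alpha+M\norm{\nabla\cL(\theta')}\bigr)-9\,\omega(\theta')\,\Delta\\
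&\ge(1-\eps)\,\alpha\,.
\end{align*}
The last step uses $\eps\alpha+M\norm{\nabla\cL}\ge(\eps/\kappa)\,\omega$ and the choice of $s$. By the minimax theorem, one $\zeta$ works for all $\cL$. Then $(1-s)\xi+s\zeta$ lies in $S(\theta',v')$ and is within $4Ms$ of $\xi$. By symmetry,~\eqref{eq:lip} follows.

\paragraph{Selection.}
Let $K(\theta)\deq\norm{w}^2\,S(\theta,w/\norm w)$ with $w=w(\theta)$, and let $K(\theta)\deq\{0\}$ where $w$ vanishes. Every selection from $K$ satisfies (i) and (ii).

In a direction $z$, the factor $\norm w^2$ changes at rate at most $2\norm w\,\norm{\nabla w\,z}$, and $w/\norm w$ changes at rate at most $\norm{\nabla w\,z}/\norm w$. Since $S\subseteq B(0,2M)$ and $4M\le A$, the bound~\eqref{eq:lip} gives, in the notation of Lemma~\ref{lem:steiner},
\[
N(\theta,z)\le AM\,\norm w^2\,\norm z+2A\,\norm w\,\norm{\nabla w\,z}\,.
\]
This also holds at zeros of $w$, where $K$ vanishes to second order. Integrating along segments shows that $K$ is Lipschitz.

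Let $X$ be the field from Lemma~\ref{lem:steiner}. We have $\E\norm\gamma^2=d$ and $\E[\norm\gamma\,\norm{\nabla w\,\gamma}]\le\sqrt d\,\norm{\nabla w}_\HS$. Therefore
\[
\dv X\le AMd\,\norm w^2+2A\sqrt d\,\norm w\,\norm{\nabla w}_\HS\le\norm{\nabla w}_\HS^2+(A^2+AM)\,d\,\norm w^2\,.
\]
Finally, $A^2+AM\le1400\,\kappa^2M^2\eps^{-2}$.
\end{proof}

\subsection{Main result}

For $U\in C^2(B)$, define
\[
\beta(U)\deq\sup_B\,\bigl\{2M\norm{\nabla U}-\lambda_{\min}(\nabla^2U)\bigr\}\,.
\]

\begin{theorem}[Poincar\'e inequality for a stable family]\label{thm:main}
Adopt Assumption~\ref{ass:stable}, and suppose that $F$ is finite on a set of positive volume. For $n>0$ and $U\in C^2(B)$, let $\nu\propto e^{-nF-U}\one_B$. Then for every $\eps\in(0,1)$,
\[
\frac1{\CPI(\nu)}\ge(1-\eps)\,\alpha n-\beta(U)-\frac{1400\,\kappa^2M^2}{\eps^2}\,d\,.
\]
\end{theorem}

\begin{proof}
We first reduce to a smooth potential. Approximating in $C^2(B)$, we may take $U$ smooth. Choose a sequence $\cL_1,\cL_2,\dots$ that is dense in $\cF$ for the uniform norm, and let
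\[
F_k\deq\frac1k\log\sum_{i\le k}e^{k\cL_i}\,.
\]
Then $F_k\ge\cL_1$ and $F_k\to F$ pointwise. By dominated convergence, it suffices to prove the bound for the potential $V\deq nF_k+U\in C^3(B)$.

Fix $\theta\in B$ and let $p_i\propto e^{k\cL_i(\theta)}$ be probability weights. The function $\cL\deq\sum_{i\le k}p_i\cL_i$ belongs to $\cF$, and
\[
\nabla F_k(\theta)=\nabla\cL(\theta)\,,\qquad\nabla^2F_k(\theta)\succeq\nabla^2\cL(\theta)\,.
\]
Let $w$ be the field from Lemma~\ref{lem:reilly}, and let $X$ be its correction from Theorem~\ref{thm:correction}. By (i) and (ii), at every point of $B$,
\[
\nabla^2V[w,w]+\ip{\nabla V}X\ge\rho\,\norm w^2\,,\qquad\rho\deq(1-\eps)\,\alpha n-\beta(U)\,.
\]
With $\mathbf n$ the outer normal, the divergence theorem gives
\[
\int_B\ip{\nabla V}Xe^{-V}=\int_B(\dv X)\,e^{-V}-\int_{\partial B}\ip X{\mathbf n}\,e^{-V}\,.
\]
Substituting the last two displays into Reilly's formula,
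\[
\Bigl(\frac1{\CPI}-\rho\Bigr)\int_B\norm w^2e^{-V}
\ge\int_B\bigl(\norm{\nabla w}_\HS^2-\dv X\bigr)e^{-V}
+\int_{\partial B}\Bigl(\frac{\norm w^2}R+\ip X{\mathbf n}\Bigr)e^{-V}\,.
\]
The boundary term is non-negative by (ii), because $2M\le1/R$. Bounding the other term by (iii) completes the proof.
\end{proof}

Taking $\eps=1/8$ gives the result for constrained Gibbs measures.

\begin{corollary}[General constraints]\label{cor:main}
Suppose that the Lagrangians are stable and that $\Theta\cap B$ has positive volume. If $\beta(U)\le\alpha n/4$ and $n\gg\kappa^2M^2d/\alpha$, then
\[
\CPI(\mu|_B)\le\frac2{\alpha n}\,.
\]
\end{corollary}

\subsection{Concentration and a polynomial-time sampler}

Let $W\deq nf+U$ and $\psi\deq\sup_jc_j$. The next assumption ensures that $\Theta$ is not too thin. Its constants may be polynomial in $d$.

\begin{assumption}[Interior direction]\label{ass:slater}
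The center $\theta_0$ lies in $\Theta$. On $B(\theta_0,2R)$, the $c_j$ describe $\Theta$, and $W/n$ and all the $c_j$ are $G$-Lipschitz. There are a unit vector $\be$ and $\sigma\in(0,G]$ such that $\ip{\nabla c_j}\be\le-\sigma$ on this ball for all $j$.
\end{assumption}

For $r\le R$, this assumption gives
\begin{equation}\label{eq:inner}
B\Bigl(\theta_0+\frac r2\,\be\,,\ \frac{\sigma r}{2G}\Bigr)\subseteq\Theta\cap B(\theta_0,r)\,.
\end{equation}

\begin{proposition}[Concentration under a well-separated mode]\label{prop:conc}
Adopt Assumption~\ref{ass:slater}. Suppose that $\Theta\subseteq B(\theta_0,D)$ and that $W\ge W(\theta_0)+n\zeta$ on $\Theta\setminus B$, where $\zeta>0$. Then, with $r\deq R\wedge\frac\zeta{2G}$,
\[
\mu(\Theta\setminus B)\le\Bigl(\frac{2GD}{\sigma r}\Bigr)^de^{-n\zeta/2}\,.
\]
\end{proposition}

\begin{proof}
On the small ball in~\eqref{eq:inner}, $W\le W(\theta_0)+n\zeta/2$. Compare its volume with that of $B(\theta_0,D)$.
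\end{proof}

\begin{theorem}[Polynomial-time sampling]\label{thm:alg}
Adopt the hypotheses of Corollary~\ref{cor:main} and Assumption~\ref{ass:slater}, and suppose that $\mu(B)\ge1/2$. For every $\eta\in(0,1/2)$, there is an algorithm whose output is within $\eta+\mu(\Theta\setminus B)$ of $\mu$ in total variation. Its expected number of steps is polynomial in $n$, $d$, $G$, $R$, $1/R$, $1/\sigma$, $1/\alpha$ and $\log(1/\eta)$. Each step evaluates $W$ and $\psi$, or draws from a uniform or isotropic Gaussian distribution, possibly conditioned on $B$.
\end{theorem}

The proof, given in Appendix~\ref{app:alg}, runs the proximal sampler on an exact penalization of the constraints.

\section{Strong stability is necessary and sufficient}\label{sec:char}

In this section $J$ is finite, $f$ and the $c_j$ are $C^3$, and $\hth$ is a local minimizer of $f$ over $\Theta$. We discard inactive constraints, so that $c_j(\hth)=0$ for all $j$. We assume the Mangasarian--Fromovitz condition (MFCQ): some $\be$ satisfies $\ip{\nabla c_j(\hth)}\be<0$ for all $j$.

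The multipliers then form a non-empty polytope $\Lambda\deq\{\lambda\ge0:\nabla\cL_\lambda(\hth)=0\}$. Define
\begin{align*}
T_\lambda&\deq\{v:\ip{\nabla c_j(\hth)}v=0\text{ whenever }\lambda_j>0\}\,,\\
\alpha_\star&\deq\inf\bigl\{\nabla^2\cL_\lambda(\hth)[v,v]:\lambda\in\Lambda\,,\ v\in T_\lambda\,,\ \norm v=1\bigr\}\in(-\infty,\infty]\,.
\end{align*}
The condition $\alpha_\star>0$ is Kojima's criterion for $\hth$ to be a strongly stable local minimizer~\cite{Koj,KK}. We use this fact only for terminology.

We perturb the objective by a tilt $a$ and the constraints by shifts $b$:
\begin{align*}
\mu^R_{n,a,b}(d\theta)&\propto e^{-nf(\theta)+n\ip a\theta}\,\one\{c_j(\theta)\le b_j\text{ for all }j\}\,\one_{B(\hth,R)}(\theta)\,d\theta\,,\\
C_\star(R)&\deq\lim_{\delta\searrow0}\ \limsup_{n\to\infty}\ \sup_{\norm a\vee\norm b\le\delta}n\,\CPI(\mu^R_{n,a,b})\,.
\end{align*}

\begin{theorem}[Characterization]\label{thm:char}
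If $0<\alpha<\alpha_\star$, then on a small ball around $\hth$ the set $\Theta$ has a description whose Lagrangians satisfy Assumption~\ref{ass:stable} with this $\alpha$. Moreover,
\[
\lim_{R\searrow0}C_\star(R)=\begin{cases}1/\alpha_\star&\text{if }\alpha_\star>0\,,\\ \infty&\text{if }\alpha_\star\le0\,.\end{cases}
\]
\end{theorem}

The proof is in Appendix~\ref{app:char}. It obtains $L$ and $M$ by compactness. Section~\ref{sec:bayes} gives classes of problems in which they are independent of the dimension.

\begin{remark}[The boundary cannot be straightened]\label{rem:chart}
Theorem~\ref{thm:main} is not the Bakry--\'Emery theorem in other coordinates. For $(x,t)\in\R^2\times\R^2$, let
\[
\Theta=\bigl\{t_i\ge\pm\tfrac12x^\T H_ix\,,\ i=1,2\bigr\}\,,\qquad f=t_1+t_2+\tfrac34\norm x^2\,,
\]
with $H_1=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$ and $H_2=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. Here $\alpha_\star=\frac32-\sqrt2>0$.

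Let $\Psi$ be a $C^2$ chart, normalized so that $\Psi(0)=0$ and $D\Psi(0)=I$. Let $Q_i$ be the Hessian in $x$, at the origin, of its $t_i$-component. If $\Psi^{-1}(\Theta)$ is convex near $0$, then each of the four boundary pieces has a non-negative second fundamental form. Letting the base point tend to $0$ gives $\pm H_i-Q_i\succeq0$, and hence $\tr Q_i\le-2$. The Hessian of $f\circ\Psi$ in $x$ is $\frac32I+Q_1+Q_2$, which then has negative trace. So no chart makes $\Theta$ and $f$ convex at the same time.
\end{remark}

\section{Sharp thresholds}\label{sec:lower}

In this section the prior is flat and $m\deq d-2$ unless stated otherwise. The lower bounds on $\CPI$ rest on one observation.

\begin{lemma}[Bottleneck]\label{lem:bottle}
Suppose that a coordinate $x$ has an even marginal density $p$ under $\nu$. If $\inf_{3a/4\le|x|\le a}p\ge Q\sup_{|x|\le a/2}p$, then $\CPI(\nu)\ge Qa^2/8$.
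\end{lemma}

\begin{proof}
Let $\bar p$ be the supremum, and let $g$ be $2x/a$ clipped to $[-1,1]$. Then $\E_\nu g=0$, $\Var_\nu g\ge Q\bar pa/2$, and $\E_\nu\norm{\nabla g}^2\le4\bar p/a$.
\end{proof}

\subsection{Stable modes: the threshold \texorpdfstring{$d$}{d}}

\begin{proposition}\label{prop:sharp}
There are problems in every dimension whose Lagrangians are stable with universal $\alpha,L,M,R$, and for which $\CPI(\mu|_B)\ge ce^{cd}$ whenever $n\le(d-1)/10$. Here $c>0$ is universal.
\end{proposition}

\begin{proof}
Let $\theta=(x,z)\in\R\times\R^{d-1}$ and $f=\frac12\norm\theta^2$. Take the constraints $c_v=(1-x^2)\ip vz-R/4$ for unit vectors $v$. Up to a constant, a non-negative combination of them has the form $g=(1-x^2)\ip vz$ with $v\in\R^{d-1}$. On $B(0,1/2)$ we have $\norm{\nabla g}\ge\frac34\norm v$, while $\norm{\nabla^2g}$ and $\norm{\nabla^3g}$ are $O(\norm v)$. So Proposition~\ref{prop:well} below applies with a universal $R\le1/2$.

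For $|x|\le a\deq R/2$, the section of $\Theta\cap B$ is a ball of radius $R/(4(1-x^2))$. Also $e^{-nR^2/2}\le e^{-nf}\le1$ on $B$. Lemma~\ref{lem:bottle} therefore applies with $\log Q=\frac5{64}(d-1)R^2-\frac12nR^2$.
\end{proof}

\subsection{Polytopes: the threshold \texorpdfstring{$d^2$}{d squared}}

We start with an upper bound. Its hypotheses are the coordinate-free version of those in~\cite{WCC}, with $\Pi$ projecting onto the non-regular directions. On a polytope they hold at every tilt-stable mode, with $\ker\Pi$ the span of the critical cone~\cite{PR}.

\begin{theorem}[Upper bound]\label{thm:convex}
Let $\Theta$ be convex with non-empty interior, let $\hth=0$, and let $\Pi$ be an orthogonal projection. Let $0<\alpha\le L$, $\kappa\deq L/\alpha$ and $B\deq B(0,R)$ with $R\le r/(8L\kappa)$. Suppose that
\begin{itemize}
\item on $B$, $\norm{\nabla^2f}\le L$ and $\nabla^2f[v,v]\ge\alpha\norm v^2$ for $v\in\ker\Pi$;
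\item on $\Theta\cap B$, $g(\theta)\deq\ip{\nabla f(0)}\theta\ge r\norm{\Pi\theta}$.
\end{itemize}
Then the good set $\widehat\Theta\deq\Theta\cap B\cap\{g\le8d/n\}$ satisfies $\mu|_B(\widehat\Theta)\ge1-e^{-d}$ and
\[
\CPI(\mu|_{\widehat\Theta})\le\frac2{\alpha n}\exp\Bigl(\frac{128\,L\kappa}{r^2}\,\frac{d^2}n\Bigr)\,.
\]
\end{theorem}

\begin{proof}
By Young's inequality, $\nabla^2f+4L\kappa\,\Pi\succeq\frac\alpha2I$ on $B$. The set $\widehat\Theta$ is convex, and $\norm{\Pi\theta}\le8d/(rn)$ on it. Apply Bakry--\'Emery to $f+2L\kappa\norm{\Pi\theta}^2$, and then Holley--Stroock, to get the bound on $\CPI$.

For $\theta\in\Theta\cap B$ and $s\in[0,1]$,
\[
\ip{\nabla f(s\theta)}\theta\ge g(\theta)-4L\kappa\norm{\Pi\theta}^2\ge g(\theta)/2\,.
\]
Hence $f(\theta)-f(\theta/2)\ge g(\theta)/4$. The substitution $\theta\mapsto\theta/2$ now gives $\mu|_B(g>8d/n)\le2^de^{-2d}\le e^{-d}$.
\end{proof}

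For the lower bound, let $\theta=(t,x,z)\in\R\times\R^k\times\R^{d-k-1}$, let $H$ be symmetric with $\norm H\le1$, and set
\begin{equation}\label{eq:poly}
\Theta\deq\Bigl\{z\ge0\,,\ \sum_jz_j\le t\,,\ \norm x_\infty\le\frac tk\,,\ t\le\frac1{24}\Bigr\}\,,\qquad f\deq t-\frac12x^\T Hx\,.
\end{equation}
On $\Theta$ we have $\norm\theta\le\sqrt3\,t$, so Theorem~\ref{thm:convex} applies with $\Pi=I$, $\alpha=L=1$, $r=1/\sqrt3$ and $\Theta\subseteq B$.

Optimization is trivial here. Since $\ip{\nabla f(\theta)}\theta\ge t-t^2>0$ for $\theta\ne0$, the origin is the only stationary point. It remains the minimizer under every tilt of norm at most $1/2$. For $k=1$, in the coordinates $(t+x,t-x,z)$, the set $\Theta$ is near the origin an orthant cut by one more half-space.

\begin{theorem}[Lower bound]\label{thm:poly}
Consider~\eqref{eq:poly} with $n\ge192\,d$.
\begin{enumerate}
\item[(a)] Let $k=1$ and $H=1$. For every $\tau\ge m/n$, and in particular on the good set,
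\[
\CPI(\mu|_{\{t\le\tau\}})\ge\frac{m^2}{64\,n^2}\exp\Bigl(\frac{5m^2}{128\,n}\Bigr)\,.
\]
\item[(b)] Fix $\eps\in(0,1)$ and an efficiently computable sequence $n=n(d)\le d^{2-\eps}$. Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm, given $d$, $k$ and $H$, samples from $\mu$ to within $1/2$ in total variation.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume $\tau\le1/24$. Integrating out $z$ and $t$ gives
\[
p(x)\propto e^{nx^2/2}\int_{|x|}^\tau t^me^{-nt}\,dt\,.
\]
The integrand increases on $[0,m/n]$. So for $|x|\le a\deq m/(2n)$, the integral lies between half of its value at $x=0$ and that value. Apply Lemma~\ref{lem:bottle} with $Q=\frac12e^{5na^2/32}$.

(b) We reduce from \textsc{Max-Cut}. Given a graph on $k$ vertices, let $kH$ be its Laplacian and let $d\deq\lceil k^{5/\eps}\rceil$. Write $q(s)\deq\sum_{i\sim j}(s_i-s_j)^2$. Its maximum $q^\star$ over $[-1,1]^k$ is four times the size of a maximum cut. Under $\mu$, the variables $t$ and $s\deq kx/t\in[-1,1]^k$ have joint density proportional to
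\[
t^{d-1}\exp\Bigl(-nt+\frac{nt^2}{2k^3}\,q(s)\Bigr)\,.
\]
For each $s$ this increases in $t$ on $[0,(d-1)/n]$. Hence $t\ge(d-1)/(10n)$ with probability at least $0.9$. For such $t$, we have $nt^2/(2k^3)\ge d^\eps/(800k^3)\ge k^2/800$.

The function $q$ is $4k^2$-Lipschitz for $\norm\cdot_\infty$, so $q\ge q^\star-1$ on at least a fraction $(8k^2)^{-k}$ of the cube. Given such a $t$, the probability that $q(s)\le q^\star-2$ is therefore at most $(8k^2)^ke^{-k^2/800}$. This is below $0.1$ for large $k$.

If $q(s)>q^\star-2$, convexity lets us move the coordinates of $s$ to $\pm1$ one at a time without decreasing $q$. The result is a maximum cut. A sampler with error $1/2$ would thus find a maximum cut with probability at least $0.3$.
\end{proof}

The mechanism is entropic. The volume of the $z$-directions pushes $t$ out to $d/n$. This opens a flat window of that width in $x$, and the concavity of $f$ across the window costs $n\,(d/n)^2$.

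\subsection{Curved constraints: no threshold}

Let $\theta=(t,x,z)\in\R\times\R\times\R^m$, write $y\deq\sum_jz_j$, and set
\[
\Theta\deq\{z\ge0\,,\ 2y\le t\,,\ x^2+y\le t\}\,,\qquad f\deq t-\frac{x^2}2\,.
\]

\begin{theorem}[Exponential lower bound at every temperature]\label{thm:curved}
The origin is the only stationary point of $f$ over $\Theta$, and it is tilt-stable with universal constants. Nevertheless, for every $n>0$ and every $\tau\in[m/n,\infty]$,
\[
\CPI(\mu|_{\{t\le\tau\}})\ge\frac m{64\,n}\,e^{5m/128}\,.
\]
\end{theorem}

\begin{proof}
On $\Theta$ we have $f\ge t/2$. Along the feasible curve $s\mapsto(st,\sqrt s\,x,sz)$, the objective equals $sf(\theta)$. So no $\theta\ne0$ is stationary.

Next, let $\norm a\le1/8$ and write $t=x^2+y+u$ with $u\ge0$. Then
\[
f-\ip a\theta\ge\bigl(\tfrac12-a_t\bigr)x^2-a_xx+\tfrac34\,(y+u)\,,
\]
with equality when $y=u=0$. The unique minimizer is therefore $x=a_x/(1-2a_t)$, $z=0$, $t=x^2$. It is Lipschitz in $a$ with a universal constant.

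Finally, the marginal of $x$ is
\[
p(x)\propto e^{nx^2/2}\int_0^\tau\bigl(\min\{t-x^2,t/2\}\bigr)_+^m\,e^{-nt}\,dt\,.
\]
If $x^2\le m/(4n)$ and $t\ge m/(2n)$, the minimum equals $t/2$. As in the proof of Theorem~\ref{thm:poly}(a), the integral then lies between half of its value at $x=0$ and that value. Apply Lemma~\ref{lem:bottle} on the window $x^2\le m/(4n)$, with $Q=\frac12e^{5m/128}$.
\end{proof}

\section{Applications to Bayesian inference}\label{sec:bayes}

\subsection{Random Gibbs distributions}

Let $\mu\propto\pi e^{n\ell_n}\one_\Theta$, where $\ell_n$ is an average of $n$ i.i.d.\ random functions with mean $\ell^\star$. Stability only needs to be checked for the population criterion. We do not need the active constraints at the empirical mode to match those at the population mode.

\begin{corollary}[Posteriors]\label{cor:bayes}
Suppose that the Lagrangians of $f\deq-\ell^\star$ are stable on $B$, and that $\Theta\cap B$ has positive volume. Let $\log\pi$ be $C^2$ and concave, with $\norm{\nabla\log\pi}\le\alpha n/(32M)$ on $B$. If $n\gg\kappa^2M^2d/\alpha$, then $\CPI(\mu|_B)\le2/(\alpha n)$ on the event
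\begin{equation}\label{eq:event}
\norm{\nabla(\ell_n-\ell^\star)}\le\frac\alpha{32M}\quad\text{and}\quad\nabla^2(\ell_n-\ell^\star)\preceq\frac\alpha8\,I\qquad\text{on }B\,.
\end{equation}
\end{corollary}

\begin{proof}
The perturbation $U\deq-\log\pi-n\,(\ell_n-\ell^\star)$ has $\beta(U)\le\alpha n/4$. Apply Corollary~\ref{cor:main}.
\end{proof}

The event~\eqref{eq:event} does not involve the constraints. Suppose that, uniformly on $B$, the one-sample score is sub-Gaussian and the one-sample Hessian is sub-exponential in each direction. Suppose also that the population Hessian, and the mean Lipschitz constant of the one-sample Hessian, are polynomial in $d$. By~\cite[Theorem 1]{MBM}, both deviations in~\eqref{eq:event} are then $O(\sqrt{d\log n/n})$ with any fixed probability less than one. So $n\gtrsim d\log d$ suffices.

\subsection{Well-specified models under arbitrary restrictions}

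In a well-specified model, $\nabla\ell^\star$ vanishes at the true parameter $\theta_0$ even if $\theta_0$ lies on the boundary, and $-\nabla^2\ell^\star(\theta_0)$ is the Fisher information. The strict gradient condition of~\cite{WCC} excludes this case.

\begin{proposition}\label{prop:well}
Suppose that $\nabla f(\theta_0)=0$ and $\nabla^2f(\theta_0)\succeq2\alpha I$, and that $\norm{\nabla^2f}\le s_2$ and $\norm{\nabla^3f}\le s_3$ on $B$. Suppose that for some $M_0>0$, every $g=\sum_j\lambda_jc_j$ with $\lambda\ge0$ satisfies
\begin{equation}\label{eq:curv}
\norm{\nabla^2g}\le M_0\norm{\nabla g}\,,\qquad\norm{\nabla^3g}\le M_0^2\norm{\nabla g}\qquad\text{on }B\,.
\end{equation}
Then the Lagrangians are stable with $L=2s_2$ and $M=M_0+s_3/s_2$, provided that $R\le\alpha/(s_2M)$.
\end{proposition}

\begin{proof}
Note that $2\alpha\le s_2$, so $R\le1/(2M)$. For $\cL=f+g$ we have $\norm{\nabla g}\le\norm{\nabla\cL}+s_2R$. Hence
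\[
\nabla^2\cL\succeq\bigl(2\alpha-(s_3+M_0s_2)R-M_0\norm{\nabla\cL}\bigr)I\succeq(\alpha-M\norm{\nabla\cL})\,I\,.
\]
In the same way, $\norm{\nabla^2\cL}\le s_2+\alpha+M_0\norm{\nabla\cL}$ and $\norm{\nabla^3\cL}\le s_3+M_0\alpha+M_0^2\norm{\nabla\cL}$. These give~\eqref{eq:A2}.
\end{proof}

Suppose that $\norm{\nabla^2c_j}\vee\norm{\nabla^3c_j}\le s$ and $\ip{\nabla c_j}\be\le-\sigma$ for all $j$ and some unit vector $\be$. Then $\norm{\nabla g}\ge\sigma\sum_j\lambda_j$, so~\eqref{eq:curv} holds with $M_0=1\vee s/\sigma$. Thus a non-singular Fisher information is enough under any number of non-convex restrictions with bounded derivatives and a common interior direction.

\subsection{The positive semidefinite cone}

Let $\Theta$ be the cone of positive semidefinite $p\times p$ matrices with the Frobenius inner product, so that $d=p(p+1)/2$. The mode $\theta_0$ may have any rank. Let $Z\deq\nabla f(\theta_0)\succeq0$, and assume that for some $\alpha,\delta>0$ and all symmetric $v$,
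\begin{equation}\label{eq:ssosc}
\nabla^2f(\theta_0)[v,v]+2\tr\bigl(Zv\,(\theta_0+\delta I)^{-1}v\bigr)\ge2\alpha\,\norm v_\HS^2\,.
\end{equation}
Letting $\delta\searrow0$ shows that this is a quantitative form of the strong second-order condition of~\cite{Sun}. It requires neither convexity of $f$ nor strict complementarity.

\begin{proposition}\label{prop:psd}
Suppose that~\eqref{eq:ssosc} holds, and that $\norm{\nabla^2f}\le s_2$ and $\norm{\nabla^3f}\le s_3$ on $B(\theta_0,\delta/2)$. Then $\Theta$ has a description whose Lagrangians are stable. The constants $L,M,R$ depend only on $\alpha$, $\delta$, $s_2$, $s_3$ and the operator norm $\norm Z$.
\end{proposition}

\begin{proof}
Let $R\le\delta/2$ and $Y\deq(\theta+\delta I)^{-1}$. On $B$ we have $0\prec Y\preceq(2/\delta)I$ and $\norm{Y(\theta)-Y(\theta_0)}\le2R/\delta^2$. Moreover, $\theta\succeq0$ if and only if $c_u(\theta)\deq\delta^2u^\T Yu-\delta\le0$ for all unit vectors $u$.

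A non-negative combination of these constraints is $g=\delta^2\tr(\Sigma Y)-\delta\tr\Sigma$ with $\Sigma\succeq0$. Writing $P\deq\delta^2Y\Sigma Y$, we find
\[
\nabla g=-P\,,\qquad\nabla^2g[v,v]=2\tr(PvYv)\,,\qquad\nabla^3g[v,v,v]=-6\tr(PvYvYv)\,.
\]
For $\cL=f+g$ we have $P=\nabla f-\nabla\cL$, so $\norm{P-Z}\le s_2R+\norm{\nabla\cL}_\HS$. Comparing with~\eqref{eq:ssosc},
\[
\nabla^2\cL\succeq\Bigl(2\alpha-\Bigl(s_3+\frac{4s_2}\delta+\frac{4\norm Z}{\delta^2}\Bigr)R-\frac4\delta\,\norm{\nabla\cL}_\HS\Bigr)I\,.
\]
This gives~\eqref{eq:A1} for small $R$. Condition~\eqref{eq:A2} follows from $\norm{\nabla^2g}\le4\norm P/\delta$ and $\norm{\nabla^3g}\le24\norm P/\delta^2$.
\end{proof}

Hence $\CPI(\mu|_B)=O(1/n)$ as soon as $n\gtrsim p^2$, and $\be=I/\sqrt p$ is an interior direction for Theorem~\ref{thm:alg}.

The same computation on diagonal matrices covers the orthant. There~\eqref{eq:ssosc} follows, for small $\delta$, from the Hessian and gradient conditions of~\cite{WCC}. This gives the local Poincar\'e inequality at the conjectured scale $n\gtrsim d_0+d_1$, with constants that also depend on $s_3$ and $\norm{\nabla f(\hth)}_\infty$.

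\section{Conclusion}

Whether a constrained posterior mixes rapidly at $n\asymp d$ depends on how its mode responds to perturbations of the constraints. If the mode is strongly stable, the local spectral gap is of order $n$, as in the unconstrained case. If it is stable only under tilts, the threshold can move to $d^2$ or disappear, although the mode stays trivial to compute.

Two questions remain open. We do not know whether Assumption~\ref{ass:stable} implies a dimension-free log-Sobolev inequality, since the entropic version of our argument produces a term cubic in $w$. Also, Section~\ref{sec:lower} concerns the worst case. A particular unstable problem may mix well below $n\asymp d^2$, and it would be useful to read its threshold from the tangent cone at the mode.

\appendix

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

\paragraph{Penalization.}
Let
\[
\Gamma\deq\frac{2nG}\sigma+\frac d{\sigma R}\log\frac{2G}\sigma\,,\qquad V\deq W+\Gamma\psi_+\,,\qquad\nu\propto e^{-V}\one_B\,.
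\]
The family $\{\cL_\lambda:\lambda\ge0\,,\ \sum_j\lambda_j\le\Gamma/n\}$ is convex and has supremum $f+(\Gamma/n)\,\psi_+$. Theorem~\ref{thm:main} therefore gives $\CPI(\nu)\le2/(\alpha n)$. Moreover, $\nu|_\Theta=\mu|_B$.

We claim that $\nu(\Theta)\ge1/5$. Let $Z_t\deq\int_{B\cap\{\psi\le t\}}e^{-W}$. For $0\le t\le\sigma R$, translation by $t\be/\sigma$ maps $B\cap\{\psi\le t\}$ into $\Theta$. Since $\mu(B)\ge1/2$, this gives $Z_t\le2e^{nGt/\sigma}Z_0$. For every $t$, the inclusion~\eqref{eq:inner} with $r=R$ gives $Z_t\le e^{2nGR}(2G/\sigma)^dZ_0=e^{\Gamma\sigma R}Z_0$. Splitting the integral at $\sigma R$,
\[
\int_Be^{-V}=\int_0^\infty\Gamma e^{-\Gamma t}Z_t\,dt\le4Z_0+Z_0\,.
\]
It thus suffices to sample from $\nu$ to within $\eta/20$, and to repeat until the output lies in $\Theta$.

\paragraph{The chain.}
The potential $V$ is $G'$-Lipschitz on $B$, with $G'\deq(n+\Gamma)\,G$. We run the proximal sampler~\cite{LST,CCSW} with step size $h\deq1/(G'^2(d+1))$. From $\theta$, it draws $y=\theta+\sqrt h\,\gamma$, and then draws the next state from the density on $B$ proportional to $\exp(-V-\norm{\cdot-y}^2/(2h))$.

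The chain is reversible for $\nu$ and its transition operator is positive semidefinite. Its Dirichlet form is $\mathcal E(g)=\E\Var(g(\theta)\mid y)$, where $\theta\sim\nu$. We include the short spectral gap bound because $V$ is not smooth. For bounded $g$, let $\tilde g(y)\deq\E[g(\theta)\mid y]$ and $\bar g(\theta)\deq\E\tilde g(\theta+\sqrt h\,\gamma)$. Jensen's inequality gives $\E_\nu(g-\bar g)^2\le\mathcal E(g)$. Also,
\[
\nabla\bar g(\theta)=h^{-1/2}\E\bigl[\gamma\,\bigl(\tilde g(\theta+\sqrt h\,\gamma)-g(\theta)\bigr)\bigr]\,,
\]
so $\E_\nu\norm{\nabla\bar g}^2\le\mathcal E(g)/h$. Therefore $\Var_\nu g\le2\,(1+\CPI(\nu)/h)\,\mathcal E(g)$.

The uniform distribution on $B$ has density at most $e^{2G'R}$ with respect to $\nu$. Starting from it, $O\bigl((1+\CPI(\nu)/h)(G'R+\log(1/\eta))\bigr)$ iterations suffice.

\paragraph{One iteration.}
Let $p$ be the projection of $y$ onto $B$. Propose $\theta$ from the density on $B$ proportional to
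\[
\exp\Bigl(-\frac{\norm{\theta-y}^2}{2h}+\frac{G'^2}2\norm{\theta-p}^2\Bigr)\,,
\]
which is an isotropic Gaussian conditioned on $B$. Accept with probability
\[
\exp\Bigl(V(p)-V(\theta)-\frac12-\frac{G'^2}2\norm{\theta-p}^2\Bigr)\,.
\]
By the Lipschitz bound, this number lies between $\exp(-1-G'^2\norm{\theta-p}^2)$ and $1$, so an accepted proposal has exactly the required law. The proposal is $G'^2d$-strongly log-concave on $B$ with mode $p$. Integration by parts gives $\E\norm{\theta-p}^2\le G'^{-2}$. By Jensen's inequality, each proposal is accepted with probability at least $e^{-2}$. \qed

\section{Proof of Theorem~\ref{thm:char}}\label{app:char}

By MFCQ, on a small ball around $\hth$ we have
\begin{equation}\label{eq:mfcq}
\norm\lambda_1\le C\,(1+\norm{\nabla\cL_\lambda})\qquad\text{for all }\lambda\ge0\,,
\end{equation}
and the same holds for any other description of $\Theta$ with the same gradients at $\hth$.

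\paragraph{Sufficiency.}
Let $0<\alpha<\alpha'<\alpha_\star$. Replace $c_j$ by $\tilde c_j\deq(e^{\rho c_j}-1)/\rho$, and denote the new Lagrangians by $\tilde\cL_\lambda$. At $\hth$ the gradients are unchanged, while
\[
\nabla^2\tilde\cL_\lambda=\nabla^2\cL_\lambda+\rho\sum_j\lambda_j\nabla c_j\nabla c_j^\T\,.
\]
The last sum is positive semidefinite with kernel $T_\lambda$, on which $\nabla^2\cL_\lambda-\alpha'I$ is positive definite. So for large $\rho$, we have $\nabla^2\tilde\cL_\lambda(\hth)\succeq\alpha'I$ at each vertex of $\Lambda$. By linearity, this holds on all of $\Lambda$.

By~\eqref{eq:mfcq} and compactness, there is $r>0$ such that $\nabla^2\tilde\cL_\lambda(\theta)\succeq\alpha I$ whenever $\lambda\ge0$, $\norm{\theta-\hth}\le r$ and $\norm{\nabla\tilde\cL_\lambda(\theta)}\le r$. Again by~\eqref{eq:mfcq}, the second and third derivatives of $\tilde\cL_\lambda$ are at most $C'(1+\norm{\nabla\tilde\cL_\lambda})$ near $\hth$. This gives~\eqref{eq:A2} for large $L$ and $M$. It also gives~\eqref{eq:A1} for large $M$ at points where $\norm{\nabla\tilde\cL_\lambda}>r$. So Assumption~\ref{ass:stable} holds for all small $R$.

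A shift $b$ changes each $\tilde c_j$ by a constant, which does not affect the assumption. For small $b$, the feasible set has positive volume by MFCQ. A tilt is the perturbation $U=-n\ip a\cdot$, for which $\beta(U)\le2Mn\delta$. In Theorem~\ref{thm:main}, let $n\to\infty$, then $\delta\to0$, then $\eps\to0$. We obtain $C_\star(R)\le1/\alpha$ for all small $R$.

\paragraph{Necessity.}
Take $R$ so small that $\hth$ minimizes $f$ over $\Theta\cap B$, and that $\ip{\nabla c_j}\be<0$ and~\eqref{eq:mfcq} hold on $B\deq B(\hth,R)$. Suppose that $C_\star(R)<1/\alpha$ for some $\alpha>0$. We show that $\alpha_\star\ge\alpha$, which completes the proof. Fix $\delta>0$ such that $n\,\CPI(\mu^R_{n,a,b})\le1/\alpha$ for all large $n$ and all $\norm a\vee\norm b\le\delta$.

\emph{Step 1: uniform quadratic growth.}
For $b\ge0$ with $\norm b\le\delta$, let $K_b$ be the closure of $\{c<b\}\cap\operatorname{int}B$. By MFCQ, it agrees with $\{c\le b\}$ in the interior of $B$. Laplace's method gives
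\[
\frac1n\log\int_{K_b}e^{n(\ip a\theta-f(\theta))}\,d\theta\ \longrightarrow\ \Phi_b(a)\deq\max_{\theta\in K_b}\{\ip a\theta-f(\theta)\}\,.
\]
The Hessian in $a$ of the left side is $n$ times the covariance of $\mu^R_{n,a,b}$. By the Poincar\'e inequality, it is at most $I/\alpha$ for $\norm a\le\delta$. Hence both $\Phi_b$ and $\norm\cdot^2/(2\alpha)-\Phi_b$ are convex there. It follows that $\Phi_b$ is differentiable for $\norm a<\delta$, and that $\nabla\Phi_b(a)$ is the unique maximizer.

Write $\theta_b\deq\nabla\Phi_b(0)$. For $\theta\in K_b$ and $\norm a\le\delta$,
\[
f(\theta)\ge\ip a\theta-\Phi_b(a)\ge f(\theta_b)+\ip a{\theta-\theta_b}-\frac{\norm a^2}{2\alpha}\,.
\]
Optimizing over $a$,
\begin{equation}\label{eq:growth}
f(\theta)-f(\theta_b)\ge\frac\alpha2\,\norm{\theta-\theta_b}\,\Bigl(\norm{\theta-\theta_b}\wedge\frac\delta\alpha\Bigr)\,.
\end{equation}
By compactness, $f(\theta_b)\to f(\hth)$ as $b\to0$. Taking $\theta=\hth$ in~\eqref{eq:growth} shows that $\theta_b\to\hth$.

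\emph{Step 2: isolating one multiplier.}
Let $\lambda$ be a vertex of $\Lambda$, with support $J_\lambda$. The gradients $\nabla c_j(\hth)$, $j\in J_\lambda$, are then linearly independent. Set $b_j=0$ for $j\in J_\lambda$ and $b_j=t>0$ otherwise. We claim that $\theta_b=\hth$ for small $t$.

By~\eqref{eq:mfcq}, some constant $C_1$ bounds $\norm{\nabla^2\cL_{\lambda'}}$ on $B$ for every $\lambda'\ge0$ such that $\norm{\nabla\cL_{\lambda'}}\le\delta$ somewhere in $B$. Let $\rho\deq C_1+1$, and let $a$ minimize
\[
\Phi_b(a)-\ip a\hth+\frac{\norm a^2}{2\rho}\,.
\]
By strong convexity, $\norm a\le\rho\,\norm{\theta_b-\hth}$. For small $t$, therefore, $\norm a<\delta$ and the point $y\deq\nabla\Phi_b(a)=\hth-a/\rho$ is interior to $B$.

The point $y$ locally minimizes $f-\ip a\cdot$ subject to $c\le b$. So there is $\lambda'\ge0$ with $\nabla\cL_{\lambda'}(y)=a$, and with $c_j(y)=b_j\ge0$ whenever $\lambda'_j>0$. Also $c_j(y)\le0$ for $j\in J_\lambda$. Taylor's theorem gives
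\begin{align*}
f(\hth)-f(y)&\ge\cL_{\lambda'}(\hth)-\cL_{\lambda'}(y)\ge\Bigl(\rho-\frac{C_1}2\Bigr)\norm{y-\hth}^2\,,\\
f(y)-f(\hth)&\ge\cL_\lambda(y)-\cL_\lambda(\hth)\ge-\frac{C_1}2\,\norm{y-\hth}^2\,.
\end{align*}
Adding these shows that $y=\hth$. Hence $a=0$ and $\theta_b=\hth$.

\emph{Step 3: the second-order condition.}
Near $\hth$, the set $K_b$ contains the manifold $\{c_j=0\text{ for }j\in J_\lambda\}$. Its tangent space at $\hth$ is $T_\lambda$, and $f=\cL_\lambda$ on it. Since $\nabla\cL_\lambda(\hth)=0$, the growth bound~\eqref{eq:growth} yields
\[
\nabla^2\cL_\lambda(\hth)[v,v]\ge\alpha\norm v^2\qquad\text{for all }v\in T_\lambda\,.
\]
A general $\lambda\in\Lambda$ is a convex combination of vertices $\lambda^i$ with positive weights, and then $T_\lambda\subseteq T_{\lambda^i}$ for each $i$. The inequality therefore holds for every $\lambda\in\Lambda$, and $\alpha_\star\ge\alpha$. \qed

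\end{document}
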